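\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\mathord{\rightarrow}}
\newcommand{\la}{\mathord{\leftarrow}}
\newcommand{\dunion}{\mathbin{\dot{\cup}}}

\title{Switching Reconstruction in Maximum Degree Two:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The switching deck of an oriented graph records, for each vertex, the isomorphism type that results when the edges at that vertex are reversed. McKay and Schweitzer showed that precisely 44 oriented graphs of maximum degree at most~2 are not determined by this deck. Their proof combines a structural analysis with a computer enumeration up to 30 vertices. We give a short, self-contained proof that needs no computer. We also shorten the proof of their classification of switching-stable oriented graphs.
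\end{abstract}

\section{Introduction}

Reconstruction problems ask how much of a structure can be recovered from unlabelled, locally altered copies of it. In Stanley's problem~\cite{Stanley}, the alteration exchanges the neighbours and non-neighbours of one vertex. Using Fourier analysis on the cube, Stanley proved that recovery is possible unless the number of vertices is divisible by~4. Krasikov and Roditty~\cite{KR87,KR92} obtained further restrictions from their balance equations, and Ellingham and Royle~\cite{ER} showed that small subgraphs can be counted.

Bondy and Mercier~\cite{BM} studied the version for digraphs, in which the edges at one vertex are reversed, and found non-reconstructible examples of orders 4 and~8. McKay and Schweitzer~\cite{MS} then settled the case of oriented graphs of maximum degree at most~2. They treat cycles of length at least 30 through a sequence of lemmas on rotations, shorter cycles by computer, and paths and disconnected graphs by separate case analyses. We know of no other proof of their theorem. Cavaleri, Donno and Spessato~\cite{CDS} have recently studied the analogue for signed graphs. They also report on two works, which we have not seen, that treat switching-stability and switching reconstruction axiomatically. One consequence quoted there is that a connected 2-edge-coloured graph of order $n$ is reconstructible if its underlying graph has fewer than $2^{n/2-2}$ automorphisms.

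\paragraph{Our results:}
We prove the full classification of~\cite{MS} (Theorem~\ref{thm:main}). Two connected graphs with the same extended deck give rise to a homogeneous polynomial on the cube with small support. This at once excludes all paths on more than 4 vertices and all cycles on more than~12. The borderline cycles are excluded by counting symmetries, the main point being that a reflection with no fixed vertex amounts to switching exactly half of the vertices. The same Fourier coefficients then identify the exceptional cycles, and divisibility in a polynomial ring handles disconnected graphs. What remains for inspection is the decks of eight 4-vertex graphs, five subsets of $\Z_7$, and one small table.

Several ingredients are known, although we prove all that we use. Lemma~\ref{lem:moments} adapts Stanley's method. Part~(a) of Lemma~\ref{lem:bounds} rests on the support bound for eigenfunctions of the cube, attributed to Krotov in~\cite{SV}, and parallels the result quoted above. Part~(b) is a form of the balance equations. From~\cite{MS} we take the notion of a $t$-deck, the plan of removing switching-stable components, and the orbit count in Lemma~\ref{lem:two}. The Sylow argument that opens the proof of Theorem~\ref{thm:stable} is also from there.

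\paragraph{Structure of the paper:}
After fixing notation (Section~\ref{sec:prelims}), we deal with switching-stable graphs (Section~\ref{sec:stable}), which is independent of the rest. We then develop the Fourier tools (Section~\ref{sec:classes}) and apply them to paths (Section~\ref{sec:paths}) and cycles (Section~\ref{sec:cycles}). The reduction for disconnected graphs (Section~\ref{sec:disconnected}) completes the classification (Section~\ref{sec:main}).

\section{Preliminaries}\label{sec:prelims}

An \emph{oriented graph} is an orientation of a finite simple graph. Degrees and connectivity refer to that underlying graph. Let $G$ be an oriented graph with vertex set $V$, where $|V|=n$. For $W\subseteq V$, the \emph{switching} $G_W$ is obtained by reversing the edges with exactly one end in~$W$. We write $G_v$ for $G_{\{v\}}$. The image of $G$ under a permutation $\gamma$ of $V$ is $G^\gamma$, and $(G_W)^\gamma=(G^\gamma)_{W^\gamma}$.

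The \emph{deck} $\delta G$ is the multiset of isomorphism types of the $n$ graphs $G_v$, which we write as a formal sum. For an integer $t\ge0$, the \emph{$t$-deck} is $\delta G+tG$, and its members are \emph{cards}. We call $G$ \emph{switching-stable} if $\delta G=nG$.

The graphs $G_W$ form the \emph{switching class} $\cS$ of $G$. If $G$ is connected, then $G_W$ determines $W$ up to complementation, so $|\cS|=2^{n-1}$. Let $\Gamma$ be the group of permutations of $V$ that map $\cS$ to itself. Its elements are automorphisms of the underlying graph, and it contains every isomorphism between members of~$\cS$. Hence each $X\in\cS$ is isomorphic to exactly $|\Gamma|/|\Aut(X)|$ members of~$\cS$.

We write $C(n)$ for the directed $n$-cycle. Any other oriented cycle has $\sigma\ge1$ sources. It is written $C(a_1a_2\cdots a_{2\sigma})$, where the $a_i$ are the lengths of its maximal directed paths in cyclic order, starting at a source. This sequence is unique up to reversal and cyclic shifts by an even number of places. The oriented paths and cycles on four vertices are
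\begin{align*}
P_1&=\ra\ra\ra, & P_2&=\ra\la\ra, & P_3&=\ra\ra\la, & P_4&=\la\ra\ra,\\
Z_1&=C(4), & Z_2&=C(1111), & Z_3&=C(22), & Z_4&=C(31),
\end{align*}
and their decks are
\begin{equation}\label{eq:four}
\begin{gathered}
\delta P_1=\delta P_2=2P_3+2P_4,\qquad \delta P_3=\delta P_4=2P_1+2P_2,\\
\delta Z_1=\delta Z_2=4Z_3,\qquad \delta Z_3=2Z_1+2Z_2,\qquad \delta Z_4=4Z_4.
\end{gathered}
\end{equation}

\section{Switching-stable digraphs}\label{sec:stable}

\begin{theorem}[\cite{MS}]\label{thm:stable}
The switching-stable oriented graphs are the disjoint unions of single vertices, single edges and copies of $C(31)$.
\end{theorem}

\begin{proof}
Stability can be tested on each component, and the three graphs named are stable. Let $D$ be connected and stable, with $n\ge3$ vertices. All members of its switching class are isomorphic, so $|\Gamma|=2^{n-1}|\Aut(D)|$. The exponent of $2$ in $n!$ is at most $n-1$, with equality only if $n$ is a power of~$2$. Thus $n$ is a power of $2$, the order of $\Aut(D)$ is odd, and $\Gamma$ contains a Sylow $2$-subgroup of the symmetric group. In particular, $\Gamma$ contains $n/2$ disjoint transpositions. These split $V$ into pairs, and between any two pairs there are four edges or none.

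If the underlying graph is a $4$-cycle, then $D\cong Z_4$ by~\eqref{eq:four}. Otherwise there is a pair $\{u,v\}$ with $D-u-v$ connected. Indeed, for $n=4$ some pair spans an edge and we take the other pair. For $n\ge8$ we contract all pairs and take one that is not a cut vertex.

Let $\tau=(u\,v)$ and write $D^\tau=D_W$. The two graphs agree on the connected graph $D-u-v$, so we may assume $W\subseteq\{u,v\}$. For a common neighbour $w$ of $u$ and $v$, passing from $D$ to $D^\tau$ reverses both or neither of $wu$ and $wv$. Hence $W=\emptyset$ or $W=\{u,v\}$. In the first case $D^\tau=D$, and in the second $(D_u)^\tau=(D^\tau)_v=D_u$. As $D_u\cong D$, both contradict the fact that $|\Aut(D)|$ is odd.
\end{proof}

\section{Switching classes of connected digraphs}\label{sec:classes}

Suppose that connected oriented graphs $G$ and $H$ have the same $t$-deck. They share a card, so after relabelling $H$ they lie in one switching class. We therefore fix a switching class $\cS$ of connected graphs on $n$ vertices, with group~$\Gamma$.

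Choose $B\in\cS$. For $y\in\{\pm1\}^V$, let $B(y)$ be the switching of $B$ about $\{v: y_v=-1\}$. Every $X\in\cS$ equals $B(y)$ for exactly two vectors, $y$ and $-y$, which we call its \emph{coordinates}. Put $y_S=\prod_{v\in S}y_v$. When $|S|$ is even, this product depends only on $X$, and we denote it by $y_S(X)$. Define
\[
c_X(y)=|\{\gamma\in\Gamma : X^\gamma=B(y)\}|,\qquad
m_S(X)=\sum_{\gamma\in\Gamma}y_S(X^\gamma)\quad(|S|\text{ even}).
\]
Thus $c_X(y)$ is $|\Aut(X)|$ if $B(y)\cong X$, and $0$ otherwise. It is nonzero at no more than $2|\Gamma|$ points. The sum $\sum_y c_X(y)y_S$ equals $2m_S(X)$ for even $|S|$ and $0$ for odd~$|S|$, so Fourier inversion gives
\begin{equation}\label{eq:fourier}
c_X(y)=2^{1-n}\sum_{|S|\text{ even}}m_S(X)\,y_S .
\end{equation}
Note that $m_\emptyset(X)=|\Gamma|$ for all $X\in\cS$.

\begin{lemma}\label{lem:moments}
Two graphs $G,H\in\cS$ have the same $t$-deck if and only if $m_S(G)=m_S(H)$ for every set $S$ of even size with $2|S|\ne n+t$.
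\end{lemma}

\begin{proof}
Switching about $v$ negates $y_S$ exactly when $v\in S$. Since $(X_v)^\gamma=(X^\gamma)_{v^\gamma}$, the sum of $m_S$ over the $t$-deck of $X$ is $(n+t-2|S|)\,m_S(X)$. The functions $c_X$ belonging to different isomorphism types have disjoint nonempty supports. So two multisets of types are equal if and only if they give the same sum of functions $c_X$. By~\eqref{eq:fourier}, this holds if and only if they give the same sum of $m_S$ for every~$S$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $G,H\in\cS$ be non-isomorphic with the same $t$-deck. Then $j=(n+t)/2$ is an even integer, $j\le n$, and the following hold.
\begin{enumerate}\itemsep=0pt
\item[(a)] $2^j\le4|\Gamma|$.
\item[(b)] The number of $k$-element sets $W$ with $G_W\cong G$ is at least the coefficient of $z^k$ in $(1-z)^j(1+z)^{n-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f=c_G-c_H$ is nonzero. By~\eqref{eq:fourier} and Lemma~\ref{lem:moments}, it has the form $f=\sum_{|S|=j}\alpha_Sy_S$, and $j$ is an even integer with $j\le n$.

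For (a), choose $S$ with $\alpha_S\ne0$. Fix the coordinates in $S$ and sum $f$ over the other coordinates. Every other monomial involves a coordinate outside $S$ and cancels, so the sum is $2^{n-j}\alpha_Sy_S\ne0$. Hence each of the $2^j$ choices on $S$ extends to a point where $f\ne0$. There are at most $4|\Gamma|$ such points.

For (b), let $y$ be coordinates of $G$, and let $y^W$ be $y$ with the entries in $W$ negated. Then
\[
\sum_{W\subseteq V}f(y^W)\,z^{|W|}=f(y)\,(1-z)^j(1+z)^{n-j},
\]
because this holds for each monomial of degree~$j$. Now $f(y^W)=f(y)>0$ if $G_W\cong G$, and $f(y^W)\le0$ otherwise. Comparing coefficients of $z^k$ gives the claim.
\end{proof}

\section{Paths}\label{sec:paths}

Reconstruction of long paths from their ordinary decks is due to Mercier, as recorded in~\cite{MS}, where it is extended to $t$-decks.

\begin{theorem}\label{thm:paths}
Two non-isomorphic oriented paths have the same $t$-deck if and only if either $t=1$ and both have three vertices, or $t=0$ and they form one of the pairs $\{P_1,P_2\}$, $\{P_3,P_4\}$.
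\end{theorem}

\begin{proof}
Here $|\Gamma|\le2$, so Lemma~\ref{lem:bounds} forces $j=2$, that is, $n+t=4$. For $n\le2$ there is only one type. For $n=3$, all orientations lie in one switching class, and Lemma~\ref{lem:moments} tests only $S=\emptyset$. For $n=4$, use~\eqref{eq:four}.
\end{proof}

\section{Cycles}\label{sec:cycles}

Consider an oriented cycle with vertex set $\Z_n$. Put $x_i=1$ if the edge between $i-1$ and $i$ points towards $i$, and $x_i=-1$ otherwise. Let $\eps=x_1\cdots x_n$. Define a sequence of signs $(y_i)_{i\in\Z}$, unique up to negation, by $x_i=y_{i-1}y_i$. Then $y_{i+n}=\eps y_i$, and switching about $v$ negates the terms with $i\equiv v\pmod n$. So the cycles with a given $\eps$ form one switching class, with coordinates $y_0,\dots,y_{n-1}$.

The $2n$ symmetries of the underlying cycle replace $y$ by the sequences
\[
y'_i=y_{i+k}\quad(\text{rotation }\rho_k),\qquad
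y'_i=(-1)^iy_{k-i}\quad(\text{reflection }\tau_k),
\]
for $k$ modulo $n$. The second formula says that $x'_i=-x_{k+1-i}$. Rotations preserve $\eps$, and reflections multiply it by $(-1)^n$. For odd $n$, we may therefore assume $\eps=1$, and $\Gamma$ consists of the $n$ rotations. For even $n$, the sign $\eps$ is an isomorphism invariant and $|\Gamma|=2n$. Put
\[
\mu=y_0y_1\cdots y_{n-1},\qquad q_k=\sum_{i=0}^{n-1}y_iy_{i+k},
\]
and note that $q_{n-k}=\eps q_k$.

When $n$ is even, a symmetry has the same effect on the given cycle as switching about $W=\{i\in\Z_n:y'_i\ne y_i\}$. We call $\min(|W|,n-|W|)$ its \emph{cost}. The cost is even exactly when $\mu$ is unchanged.

\begin{lemma}\label{lem:cost}
Let $n$ be even. Then $\rho_k$ multiplies $\mu$ by $\eps^k$, and $\tau_k$ multiplies $\mu$ by $(-1)^{n/2}\eps^{k+1}$. If $k$ is odd, then $\tau_k$ has cost $n/2$.
\end{lemma}

\begin{proof}
The first two claims follow from $y_ay_{a+1}\cdots y_{a+n-1}=\eps^a\mu$. For $\tau_k$ with $k$ odd we have $y_iy'_i=-y_{k-i}y'_{k-i}$, so exactly one vertex of each pair $\{i,k-i\}$ lies in $W$.
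\end{proof}

\begin{lemma}\label{lem:short}
If two non-isomorphic oriented $n$-cycles have the same $t$-deck, then $n+t\in\{4,8\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bounds} gives $2^j\le4|\Gamma|\le8n\le16j$, so $j\in\{2,4,6\}$. Suppose that $j=6$. Then $n\le12$ and $|\Gamma|\ge16$, so $n\in\{8,10,12\}$. Fix one of the two cycles. For $k<n/2$, different $k$-element sets give different switchings. By Lemma~\ref{lem:bounds}(b), the number of symmetries of cost $k$ is therefore at least the coefficient of $z^k$ in
\[
(1-z)^6(1+z)^{n-6}=
\begin{cases}
1-4z+4z^2+4z^3+\cdots & (n=8),\\
1-2z-3z^2+8z^3+\cdots & (n=10),\\
1-6z^2+15z^4+\cdots & (n=12).
\end{cases}
\]
Lemma~\ref{lem:cost} contradicts this directly in all cases but one.
\begin{itemize}\itemsep=0pt
\item For $n=10$, at most five symmetries have cost $3$: the $\tau_k$ with $k$ even if $\eps=1$, and the $\rho_k$ with $k$ odd if $\eps=-1$.
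\item For $n\in\{8,12\}$ and $\eps=-1$, a positive even cost below $n/2$ is possible only for the $n/2-1$ nontrivial rotations $\rho_k$ with $k$ even. But we need $4$ or $15$ such symmetries, respectively.
\item For $n=8$ and $\eps=1$, no symmetry has cost $3$.
\end{itemize}

There remains $n=12$ with $\eps=1$. Call a symmetry \emph{bad} if its cost is not~$4$. The identity and the six $\tau_k$ with $k$ odd are bad, so at most two of the other $17$ symmetries are bad.

Up to an overall sign, $\tau_{2c}$ replaces $y_{c+d}$ by $(-1)^dy_{c-d}$. This changes the pairs of terms $y_{c\pm d}$ with $1\le d\le5$ and $y_{c+d}y_{c-d}\ne(-1)^d$, and no others. Cost $4$ requires an even number of such pairs, that is,
\[
1=\prod_{d=1}^5(-1)^dy_{c+d}y_{c-d}=-\mu\,y_cy_{c+6}.
\]
Let $U=\{c\in\Z_6:y_c=y_{c+6}\}$, so that $\mu=(-1)^{|U|}$. Then $\tau_{2c}$ is bad for all $c\in U$ if $|U|$ is even, and for all $c\notin U$ if $|U|$ is odd. Moreover, $\rho_6$ changes $12-2|U|$ terms, so it is bad unless $|U|\in\{2,4\}$. For $|U|=0,1,\dots,6$, we have found
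\[
1,\ 6,\ 2,\ 4,\ 4,\ 2,\ 7
\]
bad symmetries among the $17$. Hence $|U|\in\{0,2,5\}$, and there is no room for two more. The rotation $\rho_k$ is bad exactly when $|q_k|\ne4$, and $q_k=q_{12-k}$. It follows that
\begin{equation}\label{eq:q}
|q_1|=|q_2|=|q_3|=4.
\end{equation}

In the sum $q_3=\sum_{c=0}^2(y_c+y_{c+6})(y_{c+3}+y_{c+9})$, the term indexed by $c$ is $\pm4$ if $\{c,c+3\}\subseteq U$, and $0$ otherwise. So $U$ contains an odd number of these three pairs. This rules out $|U|=0$ and $|U|=5$, and after a rotation we have $U=\{0,3\}$. Substituting $y_{c+6}=y_c$ for $c=0,3$ and $y_{c+6}=-y_c$ for $c=1,2,4,5$ gives
\[
q_1=2(y_1y_2+y_4y_5),\qquad q_2=2(y_2y_4-y_1y_5).
\]
Thus $q_1q_2=0$, contrary to~\eqref{eq:q}.
\end{proof}

\begin{theorem}\label{thm:cycles}
Two non-isomorphic oriented cycles have the same $t$-deck if and only if they lie in one of the following families, with $t$ as shown.
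\[
\begin{array}{cc|l}
n&t&\text{families}\\\hline
3&1&\{C(3),C(21)\}\\
4&0&\{C(4),C(1111)\}\\
6&2&\{C(51),C(33)\},\ \{C(3111),C(2121)\},\ \{C(2211),C(2112)\}\\
7&1&\{C(3112),C(3211)\}\\
8&0&\{C(71),C(53)\},\ \{C(311111),C(212111)\},\ \{C(221111),C(211112)\},\\
&&\{C(5111),C(3212)\},\ \{C(4121),C(3311),C(3113)\},\\
&&\{C(4211),C(4112),C(3221),C(3122)\}
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:short}, we need only consider $n+t\in\{4,8\}$. Let $n+t=4$. Both triangles occur in the class $\eps=1$, and for them Lemma~\ref{lem:moments} tests only $S=\emptyset$. The $4$-cycles are covered by~\eqref{eq:four}.

Now let $n+t=8$, so that $4\le n\le8$ by Lemma~\ref{lem:bounds}. By Lemma~\ref{lem:moments}, two cycles in one switching class have the same $t$-deck exactly when their values $m_S$ agree for $|S|\in\{2,6,8\}$. For $S=\{a,a+k\}$, the rotations contribute $q_k$ to $m_S$. If $n$ is even, the reflections contribute a further $(-1)^kq_k$.

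\emph{Odd $n$.} We have $\eps=1$. Negating $y$ if necessary, we may assume that $Y=\{i\in\Z_n:y_i=-1\}$ has fewer than $n/2$ elements. Isomorphism types correspond to such sets up to rotation. Since
\[
\sum_{k=0}^{n-1}q_k=(n-2|Y|)^2,\qquad q_k=n-4|Y|+4\,|Y\cap(Y+k)|,
\]
the numbers $q_k$ carry the same information as $|Y|$ and the multiset of distances within~$Y$. For $n=7$ and $|S|=6$, the value $m_S=\mu\sum_{i=0}^6y_i=(-1)^{|Y|}(7-2|Y|)$ adds nothing. These data determine $Y$ up to rotation if $|Y|\le2$. The $3$-subsets of $\Z_7$ are, up to rotation,
\[
\{0,1,2\},\quad\{0,2,4\},\quad\{0,1,4\},\quad\{0,1,3\},\quad\{0,2,3\},
\]
with distances $112$, $223$, $133$, $123$, $123$. Only the last two agree, and they give $C(3112)$ and $C(3211)$.

\emph{Even $n$.} The sets of size $2$ give precisely the $q_k$ with $k$ even. We have $q_2=\sum_ix_ix_{i+1}=n-4\sigma$, where $\sigma$ is the number of sources. Since $q_{n-k}=\eps q_k$, the only further value is $q_4$ for $n=8$, and it vanishes if $\eps=-1$. For the larger sets we use Lemma~\ref{lem:cost}, noting that $m_S=0$ whenever some symmetry negates $y_S$ throughout the class.
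\begin{itemize}\itemsep=0pt
\item If $n=6$, then $\tau_1$ negates $\mu$, so $m_V=0$.
\item If $n=8$ and $\eps=-1$, then $\rho_1$ negates $\mu$, so $m_V=0$. For $S=V\setminus\{a,b\}$ we have $y_S=\mu y_ay_b$. The reflection $\tau_{a+b}$ multiplies $\mu$ by $(-1)^{a+b+1}$ and $y_ay_b$ by $(-1)^{a+b}$, so $m_S=0$.
\item If $n=8$ and $\eps=1$, then every symmetry preserves $\mu$. So $m_V=16\mu$ and $m_{V\setminus\{a,b\}}=\mu\,m_{\{a,b\}}$.
\end{itemize}
Thus the $t$-decks agree if and only if $\eps$ and $\sigma$ agree and, in the case $n=8$, $\eps=1$, so do
\[
q_4=\sum_{i=1}^{8}x_ix_{i+1}x_{i+2}x_{i+3}\qquad\text{and}\qquad\mu=x_1x_3x_5x_7.
\]
Table~\ref{tab:cycles} sorts the cycles by these invariants. Its rows with more than one cycle are the stated families.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}[t]{ccc|l}
$n$&$\eps$&$\sigma$&cycles\\\hline
4&$+$&0&4\\
&&1&22\\
&&2&1111\\
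&$-$&1&31\\\hline
6&$+$&0&6\\
&&1&42\\
&&2&3111, 2121\\
&$-$&1&51, 33\\
&&2&2211, 2112\\
&&3&111111\\\hline
8&$-$&1&71, 53\\
&&2&4211, 4112, 3221, 3122\\
&&3&311111, 212111
\end{tabular}
\qquad
\begin{tabular}[t]{cccrc|l}
$n$&$\eps$&$\sigma$&$q_4$&$\mu$&cycles\\\hline
8&$+$&0&8&$+$&8\\
&&1&4&$-$&62\\
&&1&0&$+$&44\\
&&2&8&$+$&2222\\
&&2&0&$+$&5111, 3212\\
&&2&$-4$&$-$&4121, 3311, 3113\\
&&2&$-8$&$+$&3131\\
&&3&4&$-$&221111, 211112\\
&&3&0&$+$&211211\\
&&4&8&$+$&11111111
\end{tabular}
\caption{All oriented cycles of lengths 4, 6 and 8. Besides the directed cycles, these are the compositions $a_1\cdots a_{2\sigma}$ of $n$, up to reversal and even shifts, with $\eps=(-1)^{a_2+a_4+\cdots+a_{2\sigma}}$.}\label{tab:cycles}
\end{table}

\section{Disconnected graphs}\label{sec:disconnected}

Take the polynomial ring over $\mathbb{Q}$ with one variable for each isomorphism type of connected oriented graph. We identify an oriented graph with the product of its components, and the empty graph with~$1$. Decks are then polynomials, and $\delta(GH)=H\,\delta G+G\,\delta H$.

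\begin{lemma}\label{lem:cancel}
Write two non-isomorphic oriented graphs as $G=KG'$ and $H=KH'$, where $G'$ and $H'$ have no component type in common, and let $K$ have $t$ vertices. Then $G$ and $H$ have the same deck if and only if $K$ is switching-stable and $G'$ and $H'$ have the same $t$-deck.
\end{lemma}

\begin{proof}
The equation $\delta G=\delta H$ says that
\begin{equation}\label{eq:cancel}
(G'-H')\,\delta K=K\,(\delta H'-\delta G').
\end{equation}
No variable divides $G'-H'$, since $G'$ and $H'$ are distinct coprime monomials. So~\eqref{eq:cancel} implies that $K$ divides $\delta K$, and hence divides each of its cards. The cards have as many vertices as $K$, so $\delta K=tK$. Given $\delta K=tK$, equation~\eqref{eq:cancel} is equivalent to $\delta G'+tG'=\delta H'+tH'$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G$ and $H$ be disconnected oriented graphs of maximum degree at most~$2$ with no component type in common. They have the same $t$-deck if and only if $t=0$ and $\{G,H\}$ is $\{P_1P_2,\,P_3P_4\}$ or $\{Z_1Z_2,\,Z_3^2\}$.
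\end{lemma}

\begin{proof}
By~\eqref{eq:four}, the graphs in the first pair both have deck $2(P_1+P_2)(P_3+P_4)$, and those in the second both have deck $4Z_3(Z_1+Z_2)$.

Conversely, suppose that the $t$-decks agree. Then $G$, $H$ and all cards have the same number $r\ge2$ of components. Each card contains at least $r-1$ components of $G$ and at least $r-1$ components of $H$. It follows that $r=2$, and that $G$ itself is not a card, so $t=0$. Write $G=AB$. The card $A_vB$ contains a component of $H$, which must be $A_v$. By symmetry, switching one vertex in a component of either graph gives the type of a component of the other.

Let $X$ be any of the four components, with $n$ vertices. Its switching class contains at most four types, so $2^{n-1}\le4|\Gamma|\le8n$ and $n\le6$. Also $X_W\not\cong X$ whenever $|W|$ is odd. Taking for $W$ the whole vertex set shows that $n$ is even. A single edge is excluded because it is stable. A path on six vertices is excluded because $|\Gamma|=2$, and a $6$-cycle because $\tau_1$ has cost~$3$. So $n=4$, and we can use~\eqref{eq:four}.

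If some component is a path, then one graph contains $P_1$ and $P_2$, and the other contains $P_3$ and $P_4$. Otherwise, since the stable graph $Z_4$ cannot occur, one graph contains $Z_3$. The other graph is then $Z_1Z_2$, which forces both components of the first to be $Z_3$.
\end{proof}

\section{Non-reconstructible graphs of maximum degree at most 2}\label{sec:main}

We can now prove the classification. The nine cases are numbered as in the final theorem of~\cite{MS}, where they are given by drawings.

\begin{theorem}[\cite{MS}]\label{thm:main}
Two non-isomorphic oriented graphs of maximum degree at most~$2$ have the same deck if and only if both belong to one of the following families.
\begin{enumerate}\itemsep=0pt
\item The paths $\ra\ra$, $\ra\la$ and $\la\ra$, each with an isolated vertex added.
\item $\{P_1,P_2\}$ or $\{P_3,P_4\}$.
\item $C(3)$ and $C(21)$, each with an isolated vertex added.
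\item $\{C(4),C(1111)\}$.
\item One of the three pairs of $6$-cycles in Theorem~\ref{thm:cycles}, with two isolated vertices added to both members, or with an isolated edge added to both.
\item $C(3112)$ and $C(3211)$, each with an isolated vertex added.
\item One of the six families of $8$-cycles in Theorem~\ref{thm:cycles}.
\item $\{P_1\dunion P_2,\ P_3\dunion P_4\}$.
\item $\{C(4)\dunion C(1111),\ C(22)\dunion C(22)\}$.
\end{enumerate}
These families consist of four pairs and one triple of order~$4$, together with thirteen pairs, one triple and one quadruple of order~$8$. They contain $44$ graphs and give $29$ pairs with equal decks.
\end{theorem}

\begin{proof}
Write the graphs as $KG'$ and $KH'$, as in Lemma~\ref{lem:cancel}. Their decks agree exactly when $K$ is switching-stable and $G'$ and $H'$ have the same $t$-deck, where $t$ is the order of~$K$. In that case $G'$ and $H'$ are nonempty and have isomorphic underlying graphs. So they are both paths, both cycles, or both disconnected. Theorem~\ref{thm:paths}, Theorem~\ref{thm:cycles} and Lemma~\ref{lem:two} list all possibilities for $G'$, $H'$ and~$t$.

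In every case $t\le2$, and every oriented graph on at most two vertices is switching-stable. Thus $K$ is empty for $t=0$, a single vertex for $t=1$, and either two isolated vertices or an edge for $t=2$. This gives the nine cases, and the totals follow by counting.
\end{proof}

\section{Concluding remarks}

Lemmas~\ref{lem:moments}, \ref{lem:bounds} and~\ref{lem:cancel} hold without any restriction on degrees. In particular, a connected non-reconstructible oriented graph of order $n$ must have $|\Gamma|\ge2^{n/2-2}$. For paths and cycles, $|\Gamma|$ grows only linearly, which is what makes the proof short. Already in maximum degree~3 it can grow exponentially. The question of Bondy and Mercier, whether a non-reconstructible oriented graph can have more than eight vertices, is not answered by these arguments.

\end{document}
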